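\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ox}{\otimes}
\newcommand{\too}{\longrightarrow}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\fg}{{\mathfrak g}}

\begin{document}

\title[The Hilali conjecture in subquadratic dimension]
{The Hilali conjecture for elliptic spaces of subquadratic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simply-connected elliptic space of formal dimension $n$ and
total homotopy rank $N$ has total Betti number at least $e^{N^2/8n}$. Hence the
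Hilali conjecture holds whenever $n\leq N^2/(8\log N)$, with no condition on the
differential of the minimal model. We obtain similar bounds for highly connected
spaces and for nilpotent Lie algebras.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A simply-connected CW-complex $X$ is elliptic when the two numbers
 $$
 N=\dim \pi_*(X)\ox\QQ \qquad\text{and}\qquad h=\dim H^*(X,\QQ)
 $$
are finite. In 1990 Hilali \cite{Hi} proposed the following comparison between them.

\begin{conjecture}\label{conj:Hilali}
Every elliptic space satisfies $N\leq h$.
\end{conjecture}

In terms of the minimal model $(\Lambda V,d)$ of $X$, the conjecture asks that
$\dim V\leq \dim H(\Lambda V,d)$. We write $b_i$ for the Betti numbers of $X$,
$n$ for its formal dimension (the largest $i$ with $b_i\neq0$), and
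$p=\dim V^{odd}$. We always assume that $X$ is not rationally contractible.
Then $p\geq N/2>0$.

Most work on Conjecture \ref{conj:Hilali} restricts the form of the differential.
The conjecture was proved for pure spaces in \cite{Hi}, for hyperelliptic spaces by
Fern\'andez de Bobadilla, Fres\'an, Mu\~noz and Murillo \cite{FFMM}, and for
two-stage spaces by Amann \cite{Am1}; see \cite{HM} for further classes.
For an arbitrary differential, Cattalani and Milivojevi\'c \cite{CM} verified it
when $n\leq 20$. The general lower bound for $h$ in terms of $N$ is the linear
estimate $h>\operatorname{cat}_0(X)\geq p\geq N/2$, see \cite{FHT}. One expects
$h$ to be far larger than $N$ when $N$ is large, and the limit behaviour of $N/h$ is
studied in \cite{Am2}.

Our main result is an inequality valid for all elliptic spaces.

\begin{theorem}\label{thm:main}
Every elliptic space satisfies $n\geq 2p$ and
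 $$
 \sum_{i\geq 0} b_i^2\ \geq\ \binom{n}{p}\bigg/\binom{n-p}{p}\, .
 $$
In particular, $h\geq e^{p^2/2n}\geq e^{N^2/8n}$.
\end{theorem}

The displayed inequality is an equality for $(S^2)^p$. When $X$ is highly
connected, the dimension can be divided by the connectivity.

\begin{theorem}\label{thm:connected}
Let $X$ be an elliptic space with $\pi_i(X)\ox\QQ=0$ for $i\leq c$, where
$c\geq1$ is an integer. Then
 $$
 h\geq \exp\left(\frac{p^2}{2(p+n/c)}\right).
 $$
If moreover $\pi_i(X)\ox\QQ=0$ for $i>Kc$, then $h\geq e^{N/(4K+4)}$.
\end{theorem}

\begin{corollary}\label{cor:Hilali}
Conjecture \ref{conj:Hilali} holds if $8n\log N\leq N^2$. It also holds if the
rational homotopy of $X$ lies in degrees $c<i\leq Kc$ and $(4K+4)\log N\leq N$.
\end{corollary}

By theorem \ref{thm:main}, $h$ grows faster than every power of $N$ along any
sequence of elliptic spaces with $N\to\infty$ and $n=o(N^2/\log N)$. Also, the rank
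$N$ of an elliptic space can be as large as $n$, whereas a counterexample to the
conjecture must have $N<\sqrt{8n\log n}$. We do not prove Conjecture
\ref{conj:Hilali} in full: our estimates are too weak when $n/c$ is of order $N^2$
or larger.

The method applies to nilmanifolds as well. In theorem \ref{thm:Lie} we show that a
nilpotent Lie algebra of dimension $p$ and class $s$ has total Betti number at least
$e^{p/2s}$.

As in \cite{FFMM}, the proofs place the cohomology of the model in a family over a
polynomial ring. Here the differential of the model stays fixed, and the
coefficients vary. In section \ref{sec:proof} we build a twisted complex with one
parameter for each odd generator. At the origin it is a direct sum of copies of the
model, and away from the origin its cohomology is negligible compared with the
number of copies. We then tensor it with the supernatural vector bundles of Eisenbud
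and Schreyer \cite{ES}, and obtain linear inequalities among the $b_i$. The idea of
pairing a free complex with these bundles is theirs (see also \cite{EE}), and the
resulting Boij--S\"oderberg theory was applied to torus actions by Zoller \cite{Zo}.
Section \ref{sec:connected} treats highly connected spaces, and section
\ref{sec:nilpotent} treats Lie algebras.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal models}\label{sec:minimal-models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our reference for Sullivan models is \cite{FHT}. We need the following facts from
\cite[\S 32]{FHT}.

\begin{proposition}\label{prop:mod}
Let $(\Lambda V,d)$ be a minimal Sullivan algebra with $V=V^{\geq2}$ of finite
dimension. Its cohomology is finite-dimensional if and only if the ring
$\Lambda V/(V^{odd},dV^{odd})$ is finite-dimensional. In that case
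$\dim V^{even}\leq\dim V^{odd}$, and the formal dimension is at most the sum of the
degrees of the odd generators.
\end{proposition}

Let $\bk$ be a field of characteristic zero. We consider differential algebras
 $$
 A=(\Lambda(z_1,\ldots,z_N),d),\qquad dz_i\in\Lambda^{\geq2}(z_1,\ldots,z_{i-1}),
 $$
with a multiplicative grading $\|\cdot\|$, called the \emph{weight}, in one of two
situations:
\begin{enumerate}
\item[(a)] $\bk=\QQ$, and $A$ is the minimal model of an elliptic space, with all
generators of degree greater than $c\geq1$. The weight is the degree, and we put
$\kappa=1$.
\item[(b)] All the $z_i$ have degree one, their weights are positive integers, and
$d$ preserves the weight. We put $\kappa=0$ and $c=1$.
\end{enumerate}
Situation (b) is only needed for section \ref{sec:nilpotent}. In both cases $H(A)$
is finite-dimensional, $d$ has weight $\kappa$, and $\|z_i\|\geq c+\kappa$. Put
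$A_i=\Lambda(z_1,\ldots,z_i)$, and let $A^+$, $A_i^+$ be the augmentation ideals.

\begin{lemma}\label{lem:finite}
As a differential $A_i$-module, $A$ is homotopy equivalent to a module with a finite
filtration whose quotients are shifts of $A_i$.
\end{lemma}

\begin{proof}
In case (b), the module $A$ itself has such a filtration. It is obtained by ordering
the monomials in $z_{i+1},\ldots,z_N$ lexicographically, starting from the highest
index.

In case (a), the ring that proposition \ref{prop:mod} attaches to the minimal algebra
$A/A_i^+A$ is a quotient of the one attached to $A$. So $H'=H(A/A_i^+A)$ is
finite-dimensional. The $A_i$-module $A$ is semifree, hence homotopy equivalent to
its minimal semifree resolution (see \cite[\S6]{FHT} and \cite[Appendix]{FHT2}).
This resolution has the form $A_i\ox H'$, with $dH'\subset A_i^+\ox H'$. As $A_i^+$
lives in degrees at least two, a basis of $H'$ ordered by degree gives the
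filtration.
\end{proof}

Next we recall the acyclic closure of $A_i$. Let
$\Gamma_i=\Lambda(\bar z_1,\ldots,\bar z_i)$, where $\deg\bar z_k=\deg z_k-1$ and
$\|\bar z_k\|=\|z_k\|-\kappa>0$.

\begin{lemma}\label{lem:closure}
The differential extends to the algebras $A_i\ox\Gamma_i$ in such a way that it
has weight $\kappa$, that $H(A_i\ox\Gamma_i)=\bk$, and that
 $$
 d\bar z_i=z_i-\phi_i,\qquad \phi_i\in A_{i-1}^+\ox\Gamma_{i-1}\, .
 $$
\end{lemma}

\begin{proof}
By induction, the cocycle $dz_i$ is equal to $d\phi_i$ for some
$\phi_i\in A_{i-1}\ox\Gamma_{i-1}$ of the same degree and weight as $z_i$. With the
stated formula for $d\bar z_i$, the algebra $A_i\ox\Gamma_i$ is the tensor product of
$A_{i-1}\ox\Gamma_{i-1}$ and $\Lambda(\bar z_i,d\bar z_i)$. So its cohomology is
$\bk$.

Write $\phi_i=\phi'+\phi''$ with $\phi'\in\Gamma_{i-1}$ and
$\phi''\in A^+_{i-1}\ox\Gamma_{i-1}$. By induction, $d\phi'=dz_i-d\phi''$ has word
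length at least two in the $z_k$. Suppose that $\phi'\neq0$. Having positive weight,
it is not constant, so let $\bar z_m$ be the last variable that occurs in it.
The component of $d\phi'$ in $z_m\ox\Gamma_{i-1}$ is then
$z_m\,\partial\phi'/\partial\bar z_m\neq0$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the lower bound for elliptic spaces}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given real numbers $\rho_1,\ldots,\rho_{p-1}\geq1$, put
 \begin{equation}\label{eqn:f}
 f(x)=\prod_{i=1}^{p-1}(x-\rho_i),\qquad e(x)=\#\{i:\rho_i<x\}\, .
 \end{equation}
We shall deduce theorem \ref{thm:main} from the following family of inequalities.

\begin{theorem}\label{thm:linear}
For every elliptic space and all real $\rho_1,\ldots,\rho_{p-1}\geq1$,
 $$
 |f(0)|\leq\sum_{l\geq1} b_{\,l+e(l)+1}\,|f(l)|\, .
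 $$
\end{theorem}

In the next two subsections $A$ is as in (a) or (b), with odd generators
$y_j=z_{i_j}$, where $i_1<\cdots<i_p$.

\subsection{A family of twisted complexes}\label{subsec:family}

Take a separate copy $U_j$ of $\Gamma_{i_j}$ for each $j=1,\ldots,p$. The formulas
of lemma \ref{lem:closure} make $A\ox U_1\ox\cdots\ox U_p$ a differential algebra,
with differential
 $$
 D=d+\omega_1+\cdots+\omega_p\, .
 $$
Here $d$ acts on $A$ alone, and $\omega_j$ is the $A$-linear derivation given by
lemma \ref{lem:closure} on the generators of $U_j$ and by zero on the other factors.
We have $\omega_j(U_j)\subset A_{i_j}^+\ox U_j$. Since $\omega_j$ has weight $\kappa$
and $A^+$ lives in weights at least $c+\kappa$, the operator $\omega_j$ lowers the
weight of the factor $U_j$ by at least $c$.

Let $\partial_j$ be the partial derivative with respect to the last generator
$\bar y_j$ of the factor $U_j$. It is an even $A$-linear derivation. It commutes with
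$D$, because this generator occurs in the differential of no generator.

Let $L$ be a large integer. Let $W_j\subset U_j$ be the subspace of weight at most
$L$, and put $W=W_1\ox\cdots\ox W_p$. This space is finite-dimensional, and $A\ox W$
is stable under $D$ and the $\partial_j$. We call a vector space depending on $L$
\emph{negligible} if its dimension is $o(\dim W)$ as $L\to\infty$, all other data
being fixed.

The algebra $U_j$ has exactly $j$ polynomial generators. So $\dim W_j$ grows like
$L^j$, while the kernel of $\partial_j^c$ on $W_j$ has dimension $O(L^{j-1})$.
Therefore
 \begin{equation}\label{eqn:almost}
 \text{the kernel and the cokernel of $\partial_j^c:W\to W$ are negligible.}
 \end{equation}

Now we introduce the parameters. Let $S=\bk[t_1,\ldots,t_p]$, where each $t_j$ has
cohomological degree $0$ and weight $-c$. For a monomial $w=w_1\ox\cdots\ox w_p$ of
$W$, put
 $$
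 \sigma_j(w)=\lfloor \|w_j\|/c\rfloor,\qquad
 \tilde w=w\,t_1^{\sigma_1(w)}\cdots t_p^{\sigma_p(w)}\, .
 $$
The weight $\epsilon(w)$ of $\tilde w$ satisfies
 \begin{equation}\label{eqn:eps}
 0\leq\epsilon(w)\leq p(c-1)\, .
 \end{equation}
Let $C$ be the $A\ox S$-submodule of $(A\ox W)[t_1,\ldots,t_p]$ generated by the
$\tilde w$. It is stable under $D$ and the $\partial_j$, since these operators do not
increase any $\sigma_j$. Using the basis $\tilde w$, we identify
 $$
 C=A\ox W\ox S ,
 $$
where the factor $W$ now contributes the weight $\epsilon$. The differential of $C$
is $S$-linear and has weight $\kappa$. We record three properties.
\begin{enumerate}
\item[(i)] $D(C)\subset A^+\ox W\ox S$.
\item[(ii)] $\omega_j(C)\subset t_jC$, because $\omega_j$ lowers $\sigma_j$ by at
least one.
\item[(iii)] Put $a_j=\|\bar y_j\|$. On $C$ we have
$\partial_j^c=t_j^{a_j}\theta_j$, where $\theta_j$ acts on $A\ox W\ox S$ as
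$1\ox\partial_j^c\ox1$. Indeed, $\partial_j^c$ lowers $\sigma_j$ by exactly $a_j$.
The map $\theta_j$ has weight zero, and it commutes with $D$ because $C$ is
$S$-free.
\end{enumerate}

Let $T=\bigoplus T^k_l$ be a bounded complex of graded $S$-modules, where $k$ is the
cohomological degree and each $t_j$ raises $l$ by one. Give $T^k_l$ the weight
$\kappa k-cl$. Then the differential of $C\ox_ST=A\ox W\ox T$ has weight $\kappa$.
A superscript $(\delta)$ will denote the part of weight $\delta$, summed over all
cohomological degrees.

Filter this complex by $\|w\|$. The filtration is finite, and the $\omega_j$ vanish
on its quotients. Hence
 \begin{equation}\label{eqn:count}
 \dim H(A\ox W\ox T)^{(\delta)}\leq\dim\big(H(A)\ox W\ox H(T)\big)^{(\delta)} .
 \end{equation}
The same estimate holds with $A^+$ in place of $A$, and with the kernel or the
cokernel of $\partial_j^c$ in place of $W$.

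\subsection{Asymptotic vanishing theorem}

Let $E$ be a vector bundle on $\PP^{p-1}=\operatorname{Proj}S$. From now on $T$ is
the alternating \v Cech complex of $\bigoplus_{l\in\ZZ}E(l)$ for the standard affine
cover. Thus $H^k(T_l)=H^k(\PP^{p-1},E(l))$, and $H(T)$ is finite-dimensional in each
weight. Each term of $T$ is a direct sum of flat $S$-modules, and on each summand
some $t_j$ is invertible.

\begin{proposition}\label{prop:vanishing}
For every $\delta$, the space $H(C\ox_ST)^{(\delta)}$ is negligible.
\end{proposition}

\begin{proof}
For $0\leq j\leq p$, put $T(j)=T/(t_{j+1},\ldots,t_p)T$ and $C(j)=C\ox_ST(j)$.
By flatness there are exact sequences
 \begin{equation}\label{eqn:exact}
 0\to T(j)\stackrel{t_j}{\too}T(j)\too T(j-1)\to0\, ,
 \end{equation}
and they stay exact after tensoring with $C$. They show that each $H(T(j))$ is
finite-dimensional in each weight. We prove by induction on $j$ that $H(C(j))$ is
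negligible in each weight. For $j=0$ this is clear, as $T(0)=0$. For $j\geq1$ the
proof has three steps.

\emph{Step 1. The kernel of $t_j$ on $H(C(j))$ is negligible in each weight.}
This follows from the long exact sequence given by (\ref{eqn:exact}) and the
induction hypothesis.

\emph{Step 2. The kernel of $\theta_j$ on $H(C(j))$ is negligible in each weight.}
The kernel and the cokernel of the chain map $\theta_j:C(j)\to C(j)$ have the form
$A\ox W'\ox T(j)$, with $W'$ negligible by (\ref{eqn:almost}). By (\ref{eqn:eps})
and (\ref{eqn:count}), their cohomology in a fixed weight has dimension at most
$\dim W'$ times a constant independent of $L$. Now factor $\theta_j$ through its
image and use the two long exact sequences.

\emph{Step 3. There is an $m$, independent of $L$, such that $\partial_j^m=0$ on
$H(C(j))$.} Put $i=i_j$. By (ii), the operators $\omega_{j+1},\ldots,\omega_p$
vanish on $C(j)$, and the remaining ones have coefficients in $A_i$. So
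$C'=A_i\ox W\ox T(j)$ is a subcomplex, and $C(j)=A\ox_{A_i}C'$. Let $\iota$ be the
odd derivation $\partial/\partial y_j$ of $A_i\ox U_1\ox\cdots\ox U_p$, and put
$D'=d+\omega_1+\cdots+\omega_j$. Then
 $$
 D'\iota+\iota D'=\partial_j\, .
 $$
To see this, note that both sides are derivations, and that $y_j$ occurs in the
$D'$-image of just one generator. That generator is $\bar y_j\in U_j$, and
$\iota D'\bar y_j=1$. The identity passes to $C'$, so $\partial_j$ acts as zero on
$H(C')$.

Let $P$ be the $A_i$-module of lemma \ref{lem:finite}, and let $m$ be the length of
its filtration. As $\partial_j$ is $A_i$-linear, there is an isomorphism
$H(C(j))\cong H(P\ox_{A_i}C')$ commuting with $\partial_j$. The complex
$P\ox_{A_i}C'$ has a $\partial_j$-stable filtration of length $m$ whose quotients are
shifts of $C'$. Hence $\partial_j^m$ is zero on its cohomology.

By (iii) and Step 3, we have $t_j^{ma_j}\theta_j^m=0$ on $H(C(j))^{(\delta)}$. By
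Steps 1 and 2, this is a composition of a fixed number of maps with negligible
kernel. So $H(C(j))^{(\delta)}$ is negligible.
\end{proof}

We apply the proposition to the following bundles from \cite{ES}. Suppose that the
$\rho_i\geq1$ are integers. Multiplication of binary linear forms gives a finite flat
map $\pi:(\PP^1)^{p-1}\to\PP^{p-1}$, with $\pi^*\cO(1)=\cO(1,\ldots,1)$. Put
 \begin{equation}\label{eqn:E}
 E=\pi_*\cO(-\rho_1-1,\ldots,-\rho_{p-1}-1)\, .
 \end{equation}
The cohomology of $\cO_{\PP^1}(l-\rho-1)$ has dimension $|l-\rho|$. It lies in degree
one if $l<\rho$, and in degree zero if $l>\rho$. By the projection and K\"unneth
formulas,
 \begin{equation}\label{eqn:super}
 H(T_l)\text{ has dimension $|f(l)|$ and lies in degree } p-1-e(l)\, .
 \end{equation}

\subsection{Proof of theorem \ref{thm:linear}}

We are in case (a), and we take $c=1$. Then $\epsilon=0$. Suppose first that the
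$\rho_i$ are integers, and let $E$ be as in (\ref{eqn:E}). By (\ref{eqn:super}),
$H(T_l)$ has weight $p-1-l-e(l)$. In particular $H(T)^{(p-1)}=H(T_0)$.

By (i), there is an exact sequence of complexes
 $$
 0\to A^+\ox W\ox T\to C\ox_ST\to W\ox T\to0\, ,
 $$
in which the last term carries only the differential of $T$. Its long exact
sequence, proposition \ref{prop:vanishing} and (\ref{eqn:count}) give
 \begin{align*}
 |f(0)|\dim W&\leq \dim H(A^+\ox W\ox T)^{(p)}+o(\dim W)\\
 &\leq \dim W\sum_{i\geq2}b_i\dim H(T)^{(p-i)}+o(\dim W)\, .
 \end{align*}
The space $H(T_l)$ contributes to the term with $i=l+e(l)+1$, and this index is at
least two exactly when $l\geq1$. We divide by $\dim W$ and let $L\to\infty$. This
proves the theorem for integer $\rho_i$.

For real $\rho_i$, choose independent random variables $\rho_i'$ with values in
$\{\lfloor\rho_i\rfloor,\lceil\rho_i\rceil\}$ and mean $\rho_i$. Let $f_{\rho'}$ and
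$e_{\rho'}$ be the corresponding functions (\ref{eqn:f}). If $l$ is an integer, then
$l-\rho_i'$ does not take values of both signs. So
 \begin{equation}\label{eqn:round}
 \mathbb E\,|f_{\rho'}(l)|=|f(l)|\, .
 \end{equation}
Moreover $e_{\rho'}(l)=e(l)$ whenever $f_{\rho'}(l)\neq0$. The inequality for $f$ is
therefore the average of the inequalities for $f_{\rho'}$. \qed

\subsection{Proof of theorem \ref{thm:main}}

It remains to choose $f$. For integers $M\geq k\geq0$, put
$R(M,k)=\binom{M+k}{k}/\binom Mk$. Since $\log\frac{1+x}{1-x}\geq2x$ for
$0\leq x<1$, we have
 \begin{equation}\label{eqn:R}
 \log R(M,p)=\sum_{j=1}^p\log\frac{M+j}{M+1-j}
 \geq\sum_{j=1}^p\frac{2j-1}{M+\frac12}=\frac{p^2}{M+\frac12}\, .
 \end{equation}
The next lemma is a classical computation with orthogonal polynomials. They are used
in a similar way in \cite{Kr} to bound the multiplicity of a zero of a polynomial.

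\begin{lemma}\label{lem:Gram}
If $M\geq p\geq1$, there are $\rho_1,\ldots,\rho_{p-1}\in[1,M]$ such that
 $$
 f(0)^2=\big(R(M,p)-1\big)\sum_{l=1}^M f(l)^2 .
 $$
\end{lemma}

\begin{proof}
Let $\Delta$ be the forward difference operator. By \cite[\S2.8]{Sz}, the polynomials
 $$
 g_k(x)=k!\,\Delta^k\left[\binom{x-1}{k}\binom{x-1-M}{k}\right],\qquad 0\leq k<M,
 $$
have degree $k$ and are orthogonal on $\{1,\ldots,M\}$, with squared norms
 $$
 \gamma_k=\frac{M}{2k+1}\prod_{j=1}^k(M^2-j^2)\, .
 $$
At $x=0$ only one term of $\Delta^k$ is non-zero, and
$|g_k(0)|=(M+1)\cdots(M+k)$. Therefore
 $$
 \frac{g_k(0)^2}{\gamma_k}=\frac{2k+1}{M}\prod_{j=1}^k\frac{M+j}{M-j}
 =R(M,k+1)-R(M,k)\, .
 $$
The polynomial $g=\sum_{k<p}g_k(0)g_k/\gamma_k$ has degree $p-1$, and
$\sum_{l=1}^Mg(l)u(l)=u(0)$ for every polynomial $u$ of degree less than $p$.
Taking $u=g$ gives
 $$
 \sum_{l=1}^Mg(l)^2=g(0)=R(M,p)-1\, .
 $$
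Taking $u$ divisible by $x$ shows that $g$ is an orthogonal polynomial for the
measure with mass $l$ at each $l\in\{1,\ldots,M\}$. So its roots are real and lie in
$[1,M]$. We let $f$ be the monic multiple of $g$.
\end{proof}

Theorem \ref{thm:linear} with $\rho_i=i$ shows that $b_{l+p}\neq0$ for some
$l\geq p$. So $n\geq2p$, and we may take $f$ from lemma \ref{lem:Gram} with $M=n-p$.
For $l>M$ we have $l+e(l)+1=l+p>n$, so these terms do not contribute to theorem
\ref{thm:linear}. The map $l\mapsto l+e(l)+1$ is injective, and the Cauchy--Schwarz
inequality gives
 $$
 f(0)^2\leq\Big(\sum_{i>0}b_i^2\Big)\Big(\sum_{l=1}^Mf(l)^2\Big).
 $$
As $b_0=1$, this says that $\sum_{i\geq0}b_i^2\geq R(n-p,p)$. Finally,
$h^2\geq\sum b_i^2\geq e^{p^2/n}$ by (\ref{eqn:R}), and $p\geq N/2$ by proposition
\ref{prop:mod}. \qed

\begin{remark}\label{rem:Kostant}
No lower bound exponential in $N$ holds for all elliptic spaces. The Lie algebra of
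strictly upper triangular $m\times m$ matrices has total Betti number $m!$, by
Kostant's theorem \cite{Ko}. Give degree $2(j-i)+1$ to the generator of its cochain
algebra dual to the entry $(i,j)$. The result is an elliptic minimal model with
$N=p=\binom m2$ and $n\sim m^3/3$. Here $p^2/n\sim3m/4$ and $\log h\sim m\log m$.
So for these spaces the exponent in theorem \ref{thm:main} is sharp up to a factor of
order $\log N$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The highly connected case}\label{sec:connected}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We stay in case (a), but now $c$ is arbitrary. Theorem \ref{thm:connected} will
follow from the next estimate, applied to powers of $X$.

\begin{proposition}\label{prop:window}
Let $M=\lfloor p+n/c\rfloor$. Then $1+Mh^2\geq R(M,p)$.
\end{proposition}

\subsection{Truncating the \v Cech complex}

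\begin{proof}[Proof of proposition \ref{prop:window}]
Take integers $\rho_i\geq1$ and $E$ as in (\ref{eqn:E}). Write
$T_{\geq a}=\bigoplus_{l\geq a}T_l$, and consider the exact sequence
 $$
 0\to C\ox_ST_{\geq1}\to C\ox_ST_{\geq0}\to A\ox W\ox T_0\to0\, .
 $$
By (ii), the $\omega_j$ vanish on the last term. So its cohomology contains
$Z=1\ox W\ox H(T_0)$. This space has dimension $|f(0)|\dim W$, and by
(\ref{eqn:eps}) its weights lie between $p-1$ and $pc-1$. Let
 $$
 \beta:Z\to H(C\ox_ST_{\geq1})
 $$
be the restriction of the connecting map.

An element $z\in\ker\beta$ lifts to $H(C\ox_ST_{\geq0})$. By (i), the projection
$C\ox_ST\to W\ox T_0$ is a chain map, and it sends this lift back to $z$. So
$\ker\beta$ lies in the image of finitely many weight spaces of $H(C\ox_ST)$.
It is negligible by proposition \ref{prop:vanishing}.

The image of $\beta$ lies in weights at least $p$. The weights of
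$H(A)\ox W\ox H(T_l)$ are at most $n+pc-1-cl$, which is negative for $l>M$. By
(\ref{eqn:count}), the rank of $\beta$ is thus at most $h\dim W\sum_{l=1}^M|f(l)|$.
Letting $L\to\infty$, we obtain
 \begin{equation}\label{eqn:window}
 |f(0)|\leq h\sum_{l=1}^M|f(l)|\, .
 \end{equation}
By (\ref{eqn:round}), this holds for all real $\rho_i\geq1$. For the polynomial of
lemma \ref{lem:Gram}, the Cauchy--Schwarz inequality turns it into
$R(M,p)-1\leq Mh^2$.
\end{proof}

\subsection{Proof of theorem \ref{thm:connected}}

The product $X^m$ has the same connectivity as $X$, and its invariants are $mp$, $mn$
and $h^m$. Put $\mu=p+n/c$. Proposition \ref{prop:window} and (\ref{eqn:R}) give
 $$
 1+m\mu\,h^{2m}\geq\exp\left(\frac{m^2p^2}{m\mu+\frac12}\right).
 $$
We take $m$-th roots and let $m\to\infty$. This yields $h^2\geq e^{p^2/\mu}$, which
is the first assertion. If all generators have degree at most $Kc$, then $n\leq pKc$
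by proposition \ref{prop:mod}. Hence $h\geq e^{p/(2K+2)}\geq e^{N/(4K+4)}$. \qed

\medskip

Under either hypothesis of corollary \ref{cor:Hilali}, the corresponding exponent
$N^2/8n$ or $N/(4K+4)$ is at least $\log N$. So the corollary follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The nilpotent case}\label{sec:nilpotent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\fg$ be a nilpotent Lie algebra over $\bk$, of dimension $p\geq1$ and class $s$,
with lower central series $\fg=\fg^1\supset\fg^2\supset\cdots$. Its homogeneous
dimension is
 $$
 Q=\sum_{k=1}^s k\,\dim(\fg^k/\fg^{k+1}),\qquad\text{so that}\quad p\leq Q\leq sp\, .
 $$
Dixmier \cite{Di} proved that $\dim H^*(\fg)\geq2p$. For graded $\fg$, Deninger and
Singhof \cite{DS} obtained lower bounds from the Euler characteristics of the
homogeneous pieces of the cochain complex. The following result requires no grading.

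\begin{theorem}\label{thm:Lie}
With this notation, $\dim H^*(\fg)\geq e^{p^2/2Q}\geq e^{p/2s}$.
\end{theorem}

\subsection{Filtering the twisted complex}

Choose a basis of $\fg$ adapted to the lower central series. Let $z_1,\ldots,z_p$ be
the dual basis, where $z_i$ has weight $k$ if the corresponding vector lies in
$\fg^k\setminus\fg^{k+1}$, and order it by increasing weight. The cochain algebra of
$\fg$ is $(A,d)$, with $A=\Lambda(z_1,\ldots,z_p)$. Its weights lie between $0$ and
$Q$, and $d$ does not raise the weight. If $d^0$ is the part of $d$ that preserves
the weight, then $(A,d^0)$ is in situation (b).

We construct the acyclic closure of $(A,d)$ so that its differential does not raise
the weight, and so that its weight-preserving part is an acyclic closure of
$(A,d^0)$ as in lemma \ref{lem:closure}. Suppose this has been done for
$A_{i-1}\ox\Gamma_{i-1}$. Then the subcomplex of weight at most $\|z_i\|$ has
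cohomology $\bk$, because its associated graded complex does. So $dz_i=d\phi_i$ for
some $\phi_i$ of degree one in that subcomplex. As $\Gamma_{i-1}$ lives in degree
zero, we have $\phi_i\in A^+_{i-1}\ox\Gamma_{i-1}$. The component $\phi^0_i$ of
weight $\|z_i\|$ satisfies $d^0\phi^0_i=d^0z_i$. Setting $d\bar z_i=z_i-\phi_i$
completes the induction.

Define $W$ and $C$ from this closure as in subsection \ref{subsec:family}, with
$c=1$ and $\kappa=0$. Each $\omega_j$ still has coefficients in $A^+$ and lowers the
weight of $U_j$, so (i) and (ii) hold. An element of $a\ox W\ox T_l$ has weight
$\|a\|-l$. The elements of weight at most $\delta$ form a subcomplex $F_\delta$ of
$C\ox_ST$, and the associated graded complex is the one built from $(A,d^0)$. By
proposition \ref{prop:vanishing}, applied in the weights $0,\ldots,Q$,
 \begin{equation}\label{eqn:filtered}
 H(F_Q/F_{-1})\text{ is negligible.}
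 \end{equation}

\subsection{Proof of theorem \ref{thm:Lie}}

Put $h=\dim H^*(\fg)$. Take integers $\rho_i\geq1$ and $E$ as in (\ref{eqn:E}).
The exact sequence
 $$
 0\to C\ox_S(T_{\geq1}/T_{\geq Q+1})\to C\ox_S(T_{\geq0}/T_{\geq Q+1})
 \to A\ox W\ox T_0\to0
 $$
gives a connecting map $\beta$ on $Z=1\ox W\ox H(T_0)$. Filtering the first term by
$\|w\|$, as for (\ref{eqn:count}), we see that $\beta$ has rank at most
$h\dim W\sum_{l=1}^Q|f(l)|$.

We have $C\ox_ST_{\geq0}\subset F_Q$ and $C\ox_ST_{\geq Q+1}\subset F_{-1}$, and the
chain map $C\ox_ST\to W\ox T_0$ vanishes on $F_{-1}$. So the projection of the middle
term to $W\ox T_0$ factors as
 $$
 C\ox_S(T_{\geq0}/T_{\geq Q+1})\too F_Q/F_{-1}\too W\ox T_0\, .
 $$
Every element of $\ker\beta$ lifts to the cohomology of the middle term, and hence
lies in the image of $H(F_Q/F_{-1})$. By (\ref{eqn:filtered}), $\ker\beta$ is
negligible.

Therefore (\ref{eqn:window}) holds with $M=Q$. As in proposition \ref{prop:window},
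it extends to real $\rho_i\geq1$ and gives $1+Qh^2\geq R(Q,p)$. Applying this to
$\fg^{\oplus m}$ and using (\ref{eqn:R}), we get
 $$
 1+mQ\,h^{2m}\geq\exp\left(\frac{m^2p^2}{mQ+\frac12}\right).
 $$
Taking $m$-th roots and letting $m\to\infty$ gives $h^2\geq e^{p^2/Q}$. \qed

\end{document}
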